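\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fc}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Pigeonhole Proof of a Conjecture of Graham}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham conjectured that $p$ residues modulo a prime $p$ take at most two values if their nontrivial zero-sum subsequences all have one length. Erd\H{o}s and Szemer\'edi confirmed this for large $p$. Gao, Hamidoune and Wang proved it for every modulus by means of the Savchev--Chen--Yuan Theorem, and Grynkiewicz used the DeVos--Goddyn--Mohar Theorem to extend it to all finite abelian groups and to list the sequences that can occur. We prove Grynkiewicz's theorem, list included, by rearranging terms and applying the pigeonhole principle to partial sums. No addition theorem is needed, not even that of Cauchy and Davenport, and the argument for the two-value bound is the same in every finite abelian group.
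\end{abstract}

\maketitle

\section{Introduction}

This note concerns a conjecture of Graham, recorded in \cite{ES}.

\begin{conjecture}\label{conj}
Let $p$ be prime. A sequence of $p$ terms from the cyclic group $C_p$ whose nontrivial zero-sum subsequences have a common length takes at most two distinct values.
\end{conjecture}

Erd\H{o}s and Szemer\'edi \cite{ES} settled the case of large $p$ in 1976. They suspected that a simpler argument existed, a view repeated in \cite{EG}. Gao, Hamidoune and Wang \cite{GHW} proved the conjecture in all finite cyclic groups, relying on the description of long zero-sum free sequences due to Savchev and Chen \cite{SC} and Yuan \cite{Yuan}. Grynkiewicz \cite{Gr} then treated all finite abelian groups and determined the form of the sequences. His proof first produces a term of high multiplicity, from the Cauchy--Davenport Theorem for prime order and from the DeVos--Goddyn--Mohar Theorem \cite{DGM} in general, and then analyzes the subsequence sums of the other terms. For later work on the length needed to force zero-sums of two different lengths, see \cite{Girard} and \cite{HL}.

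Here we prove the full theorem of \cite{Gr} with no addition theorem, no inverse zero-sum theorem and no search for a term of high multiplicity. We write a zero-sum subsequence in one row and the remaining terms in a second row beneath it. Two partial sums of these rows can agree only if they end in the same column, and such an agreement can be removed by a local move. Once all are removed, the partial sums list the whole group. Since two lists of the group cannot differ in just one place, this severely limits which terms can be neighbors in a row (Lemma \ref{swap}). Inspecting the first two columns then gives Conjecture \ref{conj}, and inspecting the first three settles the main case of the classification.

Some ingredients are borrowed. Exchanging pieces of equal sum between a zero-sum subsequence and its complement is used in \cite{GHW}. Transposing neighbors in order to alter a single partial sum is a folklore device, which appears in Step 4 of the proof in \cite{Gr}. Our Step 2, an easy case of the classification, follows Step 2 and Lemma 3.3 of \cite{Gr}. What appears to be new is the removal of all agreements between the two rows, which lets the pigeonhole principle act on the entire sequence at once. Section 2 fixes notation, and the theorem is stated and proved in Section 3.

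\section{Notation and Preliminaries}

\subsection{Sequences}
Our notation for sequences is that of \cite{Gr}. For an abelian group $G$, a \emph{sequence} $S\in\Fc(G)$ is a finite multiset of elements of $G$, written multiplicatively. Thus $a^kb^l$ has $k$ terms equal to $a$ and $l$ terms equal to $b$. We write $|S|$ for the number of terms, $\supp(S)$ for the set of their values and $\sigma(S)$ for their sum. A sequence is \emph{nontrivial} if it is nonempty, and \emph{zero-sum} if its sum is $0$. The set of sums of the $r$-term subsequences of $S$ is $\Sigma_r(S)$. All intervals are intervals of integers.

\subsection{Layouts}
Let $|S|=n$ and $0\in\Sigma_r(S)$, where $r\geq 1$. A \emph{layout} of $S$ is an arrangement of its terms in two left-aligned rows
$$\begin{array}{l} u_1\quad u_2\quad \cdots\quad u_r\\ v_1\quad\, v_2\quad \cdots\quad\cdots\quad v_{n-r}\end{array}
\qquad\mbox{with }\ u_1+\cdots+u_r=0.$$
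Either row may be the longer one, and the bottom row is empty if $r=n$. A layout has $n$ \emph{partial sums}, namely
$$U_i=u_1+\cdots+u_i\ \mbox{ for } i\in[1,r],\qquad V_i=v_1+\cdots+v_i\ \mbox{ for } i\in[1,n-r].$$
Column $j$ is a \emph{tie} if both rows have an entry there and $U_j=V_j$. We pass from one layout to another in two ways.
\begin{itemize}
\item We may permute the entries of a row. Transposing two distinct entries in columns $j$ and $j+1$ changes the $j$-th partial sum of that row and no other partial sum.
\item We may \emph{cross} at a tie $j$, that is, exchange $u_1,\ldots,u_j$ with $v_1,\ldots,v_j$. This exchanges $U_i$ and $V_i$ for $i<j$ and fixes all other partial sums, so the result is a layout with the same ties.
\end{itemize}

\section{When All Zero-Sums Have One Length}

In both lemmas below, $G$ is an abelian group of order $n$, the sequence $S\in\Fc(G)$ has length $n$, and $r$ is the only integer in $[1,n]$ with $0\in\Sigma_r(S)$.

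\begin{lemma}\label{list}
Every tie $j$ of a layout satisfies $j<r$. If a layout has no ties, then each element of $G$ occurs exactly once among its partial sums.
\end{lemma}

\begin{proof}
No nonempty block of the bottom row has sum zero, since together with the top row it would form a zero-sum of length greater than $r$. Hence the $V_j$ are distinct and nonzero. As $U_r=0$, the first assertion follows. The $U_i$ are distinct too, because $U_i=U_j$ with $1\leq i<j\leq r$ gives a zero-sum of length $j-i<r$. Finally, if $U_i=V_j$, then $v_1\cdots v_ju_{i+1}\cdots u_r$ is a nontrivial zero-sum of length $r+j-i$, so $i=j$ and this column is a tie. In the absence of ties, the $n=|G|$ partial sums are therefore distinct.
\end{proof}

The next lemma carries the whole argument.

\begin{lemma}\label{swap}
Let $i\geq 1$. Suppose that a layout has no tie in columns $1,\ldots,i+1$, and that one of its rows has distinct entries in columns $i$ and $i+1$. Then transposing these two entries makes column $i$ a tie.
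\end{lemma}

\begin{proof}
Fix $i$ and take a counterexample with as few ties as possible. Suppose it has a tie, and let $j$ be the first one. Then $i+1<j<r$ by Lemma \ref{list}. Since column $j-1$ is not a tie, we have $u_j\neq v_j$, so at least one of $u_j$ and $v_j$ differs from $u_{j+1}$. Crossing at $j$ preserves the ties and merely exchanges the two rows within the first $i+1$ columns, so it yields another counterexample. We may thus assume $u_j\neq u_{j+1}$. Transposing $u_j$ and $u_{j+1}$ now removes the tie at $j$, creates no other, and leaves the first $i+1$ columns alone. This contradicts minimality.

So our counterexample has no ties. Being a counterexample, it still has none after the transposition in columns $i$ and $i+1$. By Lemma \ref{list}, the partial sums before and after this transposition are two enumerations of $G$. But they differ in exactly one place, which is impossible.
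\end{proof}

We come to the main result, which is \cite[Theorem 3.4]{Gr}. Step 1 of the proof gives the bound on the support, Steps 2 and 3 determine the sequences with two values, and Step 4 only rewrites the outcome of Step 2 in the notation of the statement.

\begin{theorem}\label{main}
Let $G$ be an abelian group of finite order $n$, and let $S\in\Fc(G)$ have length $n$. If $0\in\Sigma_r(S)$ for exactly one $r\in[1,n]$, then $|\supp(S)|\leq 2$. More precisely, the following hold.

If $G$ is not cyclic, then $G=\langle h\rangle\oplus\langle g\rangle\cong C_2\oplus C_{2m}$ with $\ord(h)=2$ and $\ord(g)=r=\frac n2=2m$, and $S$ is one of
$$g^{n-1}g',\qquad g^{n/2+x}(h+g)^{n/2-x},\qquad g^{n/2+x}\left(h+\tfrac{n+4}{4}g\right)^{n/2-x},$$
with $g'\in G\setminus\langle g\rangle$ and $x\in[1,\frac n2-1]$ odd.

If $G$ is cyclic, then one of the following holds for some generator $g$:
\begin{itemize}
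\item[(i)] $S=g^{n-1}g'$ with $g'\in G$;
\item[(ii)] $S=(2g)^{n-1}g''$ with $g''\in G\setminus\langle 2g\rangle$;
\item[(iii)] $n$ is odd, $r=\frac{n+1}{2}$ and $S=g^{n-2}(\frac{n+1}{2}g)^2$;
\item[(iv)] $n\equiv 2\pmod 4$, $r=\frac n2$ and $S=(2g)^{n/2+x}(\frac{n+4}{2}g)^{n/2-x}$ with $x\in[0,\frac n2-1]$ even;
\item[(v)] $n$ is even, $r=\frac n2$ and $S=g^{n/2+x}(\frac{n+2}{2}g)^{n/2-x}$ with $x\in[0,\frac n2-1]$ and $\frac n2-x$ odd.
\end{itemize}
\end{theorem}

\begin{proof}
If $S=g^n$, then $g^{\ord(g)}$ and $g^n$ are both zero-sum, so $g$ generates $G$ and (i) holds. Assume from now on that $|\supp(S)|\geq 2$. Then
\begin{equation}\label{nonzero}\sigma(S)\neq 0.\end{equation}
Otherwise $r=n$, every ordering of $S$ is a layout without ties, and an ordering that begins with two distinct terms contradicts Lemma \ref{swap}. In particular, both rows of a layout are nonempty.

\subsection*{Step 1}
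We show that $|\supp(S)|\leq 2$. Suppose not, and fix a layout. We can choose three entries with distinct values that are not all in one row: if three such entries share a row, then any entry of the other row differs from at least two of them. After permuting within rows, one row (top or bottom) thus begins with $a,b$ and the other with $c$, where $a,b,c$ are distinct. Put $d=a+b-c$.

Column $1$ is not a tie, and transposing $a$ and $b$ does not make it one. By Lemma \ref{swap} with $i=1$, column $2$ must be a tie. Hence the row beginning with $c$ has a second entry, and that entry is $d$. Any later entry of this row could have been placed second, so \emph{all entries following $c$ equal $d$}. Now cross at column $2$. The rows again begin with $a,b$ and $c,d$, but the entries that followed $a,b$ now follow $c,d$. By the same reasoning, they too equal $d$. Moreover, a tie in column $2$ requires $n-r\geq 2$ and, by Lemma \ref{list}, $r\geq 3$. Therefore
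\begin{equation}\label{shape}S=abc\,d^{\,n-3}\quad\mbox{ and }\quad n\geq 5.\end{equation}

We have $d\notin\{a,b\}$ because $c\notin\{a,b\}$. Also $d\neq c$, for otherwise $\sigma(S)=2c+(n-2)d=nd=0$, against \eqref{nonzero}. So $b$ occurs exactly once in $S$. On the other hand, $c,d,a$ are distinct, one row begins with $c,d$, and the other begins with $a$. Applying \eqref{shape} to this triple gives $S=cda\,b^{\,n-3}$, so $b$ occurs at least twice. This contradiction shows that $|\supp(S)|\leq 2$.

\bigskip

We may now write
$$S=a^kb^l,\qquad a\neq b,\qquad k+l=n,\qquad k\geq\tfrac n2\geq l\geq 1.$$
If $2a=2b$ and $l$ is even, then $\sigma(S)=na=0$. Hence \eqref{nonzero} gives
\begin{equation}\label{odd}2a=2b\quad\Longrightarrow\quad l\mbox{ is odd}.\end{equation}

\subsection*{Step 2}
Suppose that $\langle a\rangle$ has index $q\geq 2$ in $G$. We claim that
\begin{equation}\label{index}\ord(a)=r=\tfrac n2,\qquad b\notin\langle a\rangle,\qquad\mbox{and either }\ l=1\ \mbox{ or }\ 2a=2b.\end{equation}
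As $\ord(a)\leq\frac n2\leq k$, we have $r=\ord(a)$ and $n=qr$. Let $j\geq 0$ be the multiple of $q$ in $[l-q+1,l]$. Then $jb\in\langle a\rangle$, so $a^ib^j$ is a nontrivial zero-sum for some $i\in[k-r+1,k]$. Thus
$$r=i+j\geq qr-r-q+2,\qquad\mbox{that is,}\qquad (q-2)(r-1)\leq 0.$$
This forces $q=2$ when $r>1$. When $r=1$, the term $a=0$ cannot be repeated, so $k=1$ and $q=n=2$.

Next, if $jb=ia$ with $j\in[1,l]$ and $i\in[1,r]$, then $a^{r-i}b^j$ is a zero-sum subsequence, whence $i=j$. Taking $j=1$ shows that $b\notin\langle a\rangle$. If $l\geq 2$, then taking $j=2$ shows that $2b=2a$, since $2b\in\langle a\rangle$. This proves \eqref{index}.

\subsection*{Step 3}
Suppose that $a$ generates $G$. We show that (i), (iii) or (v) holds with $g=a$. The case $l=1$ is (i), so let $l\geq 2$, and write $b=ta$ with $t\in[2,n]$. If $2a=2b$, then $n$ is even and $t=\frac{n+2}{2}$. The zero-sum $a^{n/2-1}b$ then gives $r=\frac n2$, and (v) follows from \eqref{odd}. So assume $2a\neq 2b$.

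The values $t=n$, $t=n-1$ and $t=2$ are excluded, respectively, by the following pairs of zero-sum subsequences of different lengths:
$$b\ \mbox{ and }\ b^2,\qquad ab\ \mbox{ and }\ a^2b^2,\qquad a^{n-2l}b^l\ \mbox{ and }\ a^{n-2l+2}b^{l-1}.$$
Hence $3\leq t\leq n-2$. Put $j=\lceil l/t\rceil$. Then $l\leq jt\leq n-2$, the upper bound being clear for $j=1$ and following from $jt\leq 2(j-1)t\leq 2(l-1)$ for $j\geq 2$. So
$$T=a^{n-jt}b^j$$
is a zero-sum subsequence of $S$ that contains $a^2b$.

If $l\geq 3$, then $j\leq\lceil l/3\rceil\leq l-2$, and there is a layout with top row $T$ that begins
$$\begin{array}{cccc}a&a&b&\cdots\\ b&b&\cdots&\end{array}$$
For $i\leq 3$, the difference $V_i-U_i$, when defined, equals $b-a$ or $2(b-a)$. Thus none of the first three columns is a tie. Transposing the second and third entries of the top row does not make column $2$ a tie, because $a+b\neq 2b$. This contradicts Lemma \ref{swap}.

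Therefore $l=2$, $j=1$ and $r=|T|=n-t+1$. Write $2b=sa$ with $s\in[1,n]$. If $s\geq 2$, then $a^{n-s}b^2$ is a zero-sum subsequence, and comparing lengths gives $s=t+1$. This says $2b=a+b$, which is false. So $2b=a$, whence $n$ is odd and $t=r=\frac{n+1}{2}$, as in (iii).

\subsection*{Step 4}
It remains to locate the sequences satisfying \eqref{index} in the list. Put $x=\frac n2-l\in[0,\frac n2-1]$ and $e=b-a$. If $l>1$, then \eqref{odd} and \eqref{index} show that $l$ is odd, $\ord(e)=2$ and $G=\langle e\rangle\oplus\langle a\rangle$.

Suppose $G$ is not cyclic. Then $g=a$ has maximal order in $G$ and so generates a direct summand. Thus $G=\langle h\rangle\oplus\langle g\rangle$ with $\ord(h)=2$, where we choose $h=e$ if $l>1$. As $G$ is not cyclic, $\frac n2$ is even. If $l=1$, then $S=g^{n-1}b$ with $b\notin\langle g\rangle$. If $l>1$, then $S=g^{n/2+x}(h+g)^{n/2-x}$ with $x$ odd.

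Suppose $G$ is cyclic. Every unit modulo $\frac n2$ lifts to a unit modulo $n$, so $a=2g$ for some generator $g$. If $l=1$, then (ii) holds. If $l>1$, then $e=\frac n2g$, and $\frac n2$ is odd because $\langle e\rangle\oplus\langle a\rangle$ is cyclic. Hence $b=\frac{n+4}{2}g$ and $x$ is even, which is (iv).
\end{proof}

\subsection*{Remark}
A reader interested only in Conjecture \ref{conj}, or in its analogue for an arbitrary finite abelian group, needs just Lemma \ref{list}, the case $i=1$ of Lemma \ref{swap}, and the proof above through Step 1. When $n$ is an odd prime, Step 3 alone then completes the classification, since the repeated term $a$ is nonzero and hence a generator.

The third non-cyclic form in Theorem \ref{main} never arose in the proof, and we kept it only to match the statement in \cite{Gr}. It is the second form with $h$ replaced by $h+\frac n4g$, which is also an element of order $2$ outside $\langle g\rangle$.

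\end{document}
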